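\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmspecial}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}

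\title{Vastness properties of outer automorphism groups\\ of special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guirardel and Sale proved that four properties are equivalent for the outer automorphism group of a right-angled Artin group: being SQ-universal, involving all finite groups, virtually having many quasimorphisms, and not being boundedly generated.

We prove this equivalence for $\Out(G)$ whenever $G$ is the fundamental group of a compact special cube complex, and we give a criterion in terms of the splittings of $G$. When the criterion fails, $\Out(G)$ is virtually an extension, with nilpotent kernel, of a finite index subgroup of a product of groups $\SL_n(\bbZ)$ with $n\geq3$. We also show that the equivalence is false for virtually special groups.
\end{abstract}

A group is \emph{special} if it is the fundamental group of a compact special cube complex in the sense of Haglund and Wise \cite{HW}. Examples include right-angled Artin groups (RAAGs), their finite index subgroups, commutator subgroups of right-angled Coxeter groups, and closed orientable surface groups. So the groups $\Out(G)$, with $G$ special, include $\GL_n(\bbZ)$, $\Out(\bbF_n)$ and mapping class groups.

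Several properties distinguish $\GL_n(\bbZ)$, $n\geq 3$, from the other two families. A group is \emph{SQ-universal} if every countable group embeds in one of its quotients. It \emph{involves all finite groups} if every finite group is a quotient of one of its finite index subgroups. It \emph{has many quasimorphisms} if its space of homogeneous quasimorphisms has infinite dimension. It is \emph{boundedly generated} if it is a product of finitely many cyclic subgroups. We also recall that a group is \emph{large} if a finite index subgroup maps onto $\bbF_2$.

Guirardel and Sale \cite{GS} showed that, for the outer automorphism group of a RAAG, the first two properties, the virtual form of the third, and the failure of bounded generation are equivalent. They hold exactly when the defining graph has a separating intersection of links (SIL), a non-abelian equivalence class, or an abelian equivalence class of size $2$.

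Later work treats right-angled Coxeter groups \cite{SS}, and the finer structure and property (T) in the case of RAAGs \cite{DW,Sale}. All of it starts from a defining graph and an explicit list of generators. Neither is available for a general special group. Fioravanti has nevertheless proved that $\Out(G)$ satisfies the Tits alternative \cite{F25}, and that it is finitely generated, virtually by Dehn twists and what he calls pseudo-twists \cite{F26}. Building on these two preprints, we extend the theorem of Guirardel and Sale to all special groups.

Three features of $G$ take the place of the graph. We write $C(X)$ for the centraliser of $X$ in $G$. Let $\calz$ be the family of finite intersections of subgroups $C([H,H])$, where $H<G$ is non-abelian. In a RAAG, the common link of two non-adjacent vertices generates a member of $\calz$.

The first feature generalises SILs and non-abelian equivalence classes. For $Z\in\calz$, a \emph{$Z$--tree} is a non-trivial minimal $G$--tree $S$ whose edge stabilisers are all conjugate to $Z$. The group $N_G(Z)/Z$ acts on the fixed subtree $S^Z$ with trivial edge stabilisers, so
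\begin{equation}\label{eq:free}
N_G(Z)/Z=A_1*\dots*A_k*\bbF_r .
\end{equation}
Here we list one vertex group $A_i$, possibly trivial, for each orbit of vertices of $S^Z$ whose stabiliser in $G$ is larger than $Z$. We call $S$ \emph{sporadic} if $(k,r)$ is $(2,0)$ or $(1,1)$ and every $A_i$ is non-trivial and abelian.

The second feature is a \emph{surface vertex}. This is a vertex of a (possibly trivial) $G$--tree whose stabiliser $V$ has a normal subgroup $Z\in\calz$ with $V/Z\simeq\pi_1\Sigma$, for a compact hyperbolic surface $\Sigma$. We require that incident edge groups have trivial or peripheral image in $\pi_1\Sigma$, and that $\Sigma$ contains two intersecting two-sided simple closed geodesics.

The third feature generalises abelian equivalence classes. Let $\cald<\Out(G)$ be generated by all Dehn twists. Each twist acts on $H_1(G;\bbQ)$ by a transvection which can be read from its splitting. The \emph{blocks} of $G$ are the composition factors of the $\cald$--module $H_1(G;\bbQ)$.

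\begin{thmspecial}\label{thm:main}
For a special group $G$, the following are equivalent:
\begin{itemize}
\item $(*)$ $G$ has a non-sporadic $Z$--tree for some $Z\in\calz$, or a surface vertex, or a block of dimension $2$;
\item $\Out(G)$ is SQ-universal;
\item $\Out(G)$ involves all finite groups;
\item $\Out(G)$ has many quasimorphisms;
\item $\Out(G)$ is not boundedly generated;
\item a finite index subgroup of $\Out(G)$ maps onto an acylindrically hyperbolic group.
\end{itemize}
\end{thmspecial}

As for RAAGs, the equivalence comes from a structure theorem.

\begin{thmspecial}\label{thm:alt}
Let $G$ be special. There is a finite index subgroup $\calo<\Out(G)$ as follows.
\begin{itemize}
\item[$\mathrm{(1a)}$] If $G$ has a non-sporadic $Z$--tree, then $\calo$ maps onto a finite index subgroup of $\Out(\bbF_r)$ with $r\geq2$, or onto a subgroup of $\Aut(L)$ which virtually contains $\Inn(L)$, where $L$ is a non-abelian limit group.
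\item[$\mathrm{(1b)}$] If all $Z$--trees are sporadic and $G$ has a surface vertex, then $\calo$ maps onto a finite index subgroup of a non-virtually abelian mapping class group of a hyperbolic surface.
\item[$\mathrm{(1c)}$] If $G$ has a block of dimension $2$, then $\calo$ is large.
\item[$\mathrm{(2)}$] If $(*)$ fails and the blocks have dimensions $n_1,\dots,n_l\neq 2$, there is an exact sequence
$$1\to P\to\calo\to\prod_{i=1}^l\SL_{n_i}(\bbZ)$$
in which $P$ is finitely generated and nilpotent, and the image of $\calo$ has finite index.
\end{itemize}
\end{thmspecial}

The Tits alternative of \cite{F25} holds for all virtually special groups, and one might hope that Theorem \ref{thm:main} does too. It does not.

\begin{thmspecial}\label{thm:ex}
There is a virtually special group $G$ such that $\Out(G)$ is not boundedly generated, is not SQ-universal, and has no finite index subgroup with many quasimorphisms.
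\end{thmspecial}

We do not know whether SQ-universality remains equivalent to having many quasimorphisms in that generality.

The paper is organised as follows. Section \ref{sec:prelim} contains background and deduces Theorem \ref{thm:main} from Theorem \ref{thm:alt}. In Section \ref{sec:cuts} we prove (1a), and show that almost invariant functions over members of $\calz$ are very restricted when all $Z$--trees are sporadic. Section \ref{sec:pairs} attaches such a function to a pair of Dehn twists. This is our substitute for the combinatorics of SILs.

If two twists cross each other, JSJ theory produces a surface, and we obtain (1b) in Section \ref{sec:surf}. Otherwise, we show in Section \ref{sec:ses} that the logarithms of the twists generate a finite dimensional Lie algebra, which leads to (2). That section also contains (1c). Theorem \ref{thm:ex} is proved in Section \ref{sec:virt}.

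\section{Preliminaries}\label{sec:prelim}

Actions on trees are simplicial and without inversions, and we use the terminology of \cite{GL}. We will use the following standard fact: an automorphism of a vertex group $V$ which agrees on each incident edge group with an inner automorphism of $V$ extends to the whole group, acting by conjugation on the other vertex groups.

\subsection{Special groups}

Until Section \ref{sec:virt}, $G$ is special, and is viewed as a convex-cocompact subgroup of a RAAG $\A$. A subgroup of $\A$ is \emph{parabolic} if it is conjugate to a subgroup generated by vertices. For (R1)--(R3) below see \cite{Ser,Bau,AM}, and for (R4) see \cite{F23} or the summary in \cite[\S2.1]{F26}.

\begin{itemize}
\item[(R1)] Parabolic subgroups are closed under taking roots, and none is conjugate to a proper subgroup of itself. Every subset lies in a smallest parabolic subgroup, its \emph{parabolic closure}. The normaliser of a parabolic subgroup $Q$ is $Q\times Q^\perp$, with $Q^\perp$ parabolic.
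\item[(R2)] Call $x\neq1$ \emph{pure} if its parabolic closure $Q$ is not a direct product of non-trivial parabolic subgroups. Its centraliser in $\A$ is then $\grp{\hat x}\times x^\perp$, where $\hat x$ is a root of $x$ and $x^\perp=Q^\perp$. Every element is a product of commuting \emph{pure factors}, and its centraliser is the intersection of theirs. Centralisers are closed under roots, $x^\perp$ contains no conjugate of $x$, and two conjugate elements which commute are equal.
\item[(R3)] Two elements of $\A$ either commute or freely generate $\bbF_2$. Every non-abelian subgroup of $\A$ maps onto $\bbF_2$.
\item[(R4)] The groups $G\cap Q$, for $Q$ parabolic, form finitely many conjugacy classes in $G$. They are finitely generated, as are centralisers in $G$. The product $(G\cap Q)\times(G\cap Q^\perp)$ has finite index in $G\cap(Q\times Q^\perp)$. Every element of $G$ has a power whose pure factors lie in $G$.
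\end{itemize}

\begin{lem}\label{lem:parab}
If $H<\A$ is non-abelian, the centraliser of $[H,H]$ in $\A$ is parabolic. If $H=\grp{x,y}$ with $x,y$ pure, it equals both $x^\perp\cap y^\perp$ and the centraliser of $H$.
\end{lem}

\begin{proof}
Write the parabolic closure of $K=[H,H]$ as $Q=Q_1\times\dots\times Q_m$, with as many non-trivial parabolic factors as possible. Both $H$ and the centraliser of $K$ lie in $Q\times Q^\perp$. The projection $K_i$ of $K$ to $Q_i$ has parabolic closure $Q_i$. It is a non-trivial commutator subgroup, hence non-abelian by (R3).

If $K_i$ centralised a non-trivial element of $Q_i$, it would centralise a pure one, with parabolic closure $U$ say. Then $Q_i=U\times(Q_i\cap U^\perp)$, so $Q_i=U$ and $K_i$ would be cyclic. Thus the centraliser of $K$ is $Q^\perp$.

A pure element of $Q\times Q^\perp$ lies in one of the two factors. In the second assertion $1\neq[x,y]\in Q$, so $x,y\in Q$. Hence $Q^\perp\subset x^\perp\cap y^\perp$, and the latter group centralises $H$.
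\end{proof}

So $\calz$ is an $\Aut(G)$--invariant family consisting of finitely many conjugacy classes. Let $Z\in\calz$ have parabolic closure $Q$. We write
$$N=N_G(Z)=G\cap(Q\times Q^\perp),\qquad \bar N=N/Z,\qquad Z^\perp=G\cap Q^\perp,$$
and we identify $\bar N$ with the projection of $N$ to $Q^\perp$. We record three consequences.

\begin{itemize}
\item[(Z1)] The group $Z=G\cap Q$ is finitely generated and closed under roots. If $Z\cap gZg\m$ has finite index in $Z$ or in $gZg\m$, then $g\in N$.
\item[(Z2)] The group $\bar N$ is finitely generated and contains $Z^\perp$ as a normal subgroup of finite index. It is non-abelian, since $Z$ centralises a non-abelian free group, and any such free group meets $Z$ trivially.
\item[(Z3)] Let $Z<V<N$, and let $\alpha\in\Aut(V/Z)$ satisfy $\alpha(u)u\m\in V\cap Z^\perp$ for all $u$. Then $\mathrm{id}\times\alpha$ is an automorphism of $V$. If $\alpha$ is conjugation by $p\in V\cap Z^\perp$ on some subgroup, then so is $\mathrm{id}\times\alpha$ on its preimage.
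\end{itemize}

\subsection{Dehn twists}

Let $T$ be a non-trivial minimal $G$--tree with one orbit of edges, oriented invariantly. Let $z\neq1$ centralise the stabiliser of an edge $e$ and fix an endpoint $v$ of $e$. Put $z_{ge}=gzg\m$. For $g\in G$, let $e_1,\dots,e_m$ be the successive edges of $[v,gv]$, and let $\varepsilon_i=\pm1$ record their orientations. The \emph{Dehn twist} $(T,z)$ is the automorphism $\tau$ whose powers are given by
\begin{equation}\label{eq:twist}
\tau^n(g)=z_{e_1}^{n\varepsilon_1}\cdots z_{e_m}^{n\varepsilon_m}\,g .
\end{equation}
This is the usual notion: $\tau$ is the identity on $G_v$, and it either conjugates the other vertex group or multiplies the stable letter by $z^{\pm1}$. The map $\chi_T(g)=\sum\varepsilon_i$ is a homomorphism, and $\tau$ acts on $H_1(G;\bbQ)$ by $u\mapsto u+\chi_T(u)[z]$.

\begin{thm}[Fioravanti]\label{thm:fio}
Let $G$ be special.
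\begin{enumerate}
\item \cite[Theorem E]{F25} There is a bound on the number of edges in a reduced graph of groups decomposition of $G$ over centralisers.
\item \cite[Theorems A and E]{F26} The group $\Out(G)$ is finitely generated. It is virtually generated by Dehn twists unless $G$ has a poison subgroup.
\end{enumerate}
\end{thm}

We need only the following properties of a \emph{poison subgroup} $A$, for which see the introduction of \cite{F26}. It is abelian, and its conjugacy class has finite $\Out(G)$--orbit. Consider the normal subgroups $L$ of $C(A)$, with free abelian quotient, such that some $G$--tree has $C(A)$ as a vertex stabiliser with all incident edge stabilisers equal to $L$. There is a smallest such subgroup $L_A$, and the image of $A$ in $C(A)/L_A$ has rank $2$.

\subsection{Vastness properties}

Being SQ-universal, involving all finite groups, virtually having many quasimorphisms, and not being boundedly generated are \emph{vastness properties} \cite[\S1.2]{GS}. This means that each is inherited from quotients, is unchanged by passing to or from finite index subgroups, and fails for an extension if it fails for both kernel and quotient. All four fail for $\bbZ$ and for $\SL_n(\bbZ)$, $n\geq 3$.

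\begin{lem}\label{lem:targets}
The quotients in assertions $\mathrm{(1a)}$ and $\mathrm{(1b)}$ of Theorem \ref{thm:alt} are acylindrically hyperbolic and involve all finite groups.
\end{lem}

\begin{proof}
For $\Out(\bbF_r)$, see \cite{BFe,GrL}.

A non-abelian limit group $L$ is hyperbolic relative to its maximal non-cyclic abelian subgroups \cite{Dah}, so $\Aut(L)$ is acylindrically hyperbolic \cite[Theorem 1.3]{GH}. The infinite normal subgroup $\Inn(L)$ acts non-elementarily in any non-elementary acylindrical action \cite[Lemma 7.1]{Osin}. So a subgroup virtually containing $\Inn(L)$ is acylindrically hyperbolic. It has a finitely generated large normal subgroup, so it involves all finite groups \cite[Lemma 1.5]{GS}.

Non-virtually abelian mapping class groups are acylindrically hyperbolic \cite{BFu02,BFu07}. They involve all finite groups by \cite[Proposition 5.3]{GS} if $\Sigma$ has boundary, and by \cite{MR} if $\Sigma$ is closed and orientable. The closed non-orientable surface of genus $3$ has mapping class group $\GL_2(\bbZ)$.

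In the remaining cases $\Sigma=\Sigma'\#\mathbb{RP}^2$ with $\Sigma'$ hyperbolic. On the quotient $\pi_1\Sigma'*\bbZ/2$ of $\pi_1\Sigma$, sliding the crosscap along $\gamma$ conjugates the first factor by $\gamma$ and fixes the second. A finite quotient $E$ of $\pi_1\Sigma'$ gives a map $\rho$ from $\pi_1\Sigma$ to the wreath product $W=\bbZ/2\wr E$. Now $\MCG(\Sigma)$ acts on the finite set of conjugacy classes of maps $\pi_1\Sigma\to W$. The slides act on their orbit of $[\rho]$ through the regular action of $E$ modulo its centre. As $\pi_1\Sigma'$ is large, every alternating group is thus involved in $\MCG(\Sigma)$, and hence so is every finite group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:alt}]
If $(*)$ holds, then by Lemma \ref{lem:targets} $\Out(G)$ involves all finite groups, and a subgroup of some finite index $p$ maps onto an acylindrically hyperbolic group $E$. The latter condition implies SQ-universality \cite{DGO}. It also gives a map $\Out(G)\to E^p\rtimes S_p$ whose image meets $E^p$ in a subgroup with non-elementary first projection. Such an image has many quasimorphisms by \cite[Theorem 8]{BFu02}. So $\Out(G)$ has many quasimorphisms, and hence is not boundedly generated.

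If $(*)$ fails, then assertion (2) shows that all four vastness properties fail. The last condition of Theorem \ref{thm:main} fails too, since it implies SQ-universality.
\end{proof}

\section{Using splittings over centralisers}\label{sec:cuts}

This section is devoted to the first case of Theorem \ref{thm:alt}.

\begin{prop}\label{prop:1a}
If $G$ has a non-sporadic $Z$--tree for some $Z\in\calz$, then the conclusion of $\mathrm{(1a)}$ holds.
\end{prop}

\subsection{Cuts}

Fix a finite symmetric generating set of $G$. The \emph{boundary} of a function $q$ on $G$ is the set of $g$ such that $q(g)\neq q(gs)$ for some generator $s$. For $H<G$, a subset of $G$ is \emph{$H$--finite} if it lies in finitely many cosets $Hg$.

\begin{dfn}
Let $Z\in\calz$. A \emph{$Z$--cut} is a function $q:G\to\bbZ$ with $Z$--finite boundary which is invariant under both left and right multiplication by $Z$. It is \emph{trivial} if it is constant outside a $Z$--finite set. We say that $Z$ \emph{separates} if there is a non-trivial $Z$--cut.
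\end{dfn}

We identify subsets with their indicator functions. A cut takes finitely many values, and its level sets are cuts.

\begin{lem}\label{lem:sep}
If $G$ splits non-trivially over a subgroup of $Z$, relative to $Z$, then $Z$ separates.
\end{lem}

\begin{proof}
In the Bass--Serre tree, take a vertex $v$ fixed by $Z$ and an edge $e$ with $G_e\subset Z$. Let $U$ be the half-tree bounded by $e$ which does not contain $v$. Then $X=\{g\mid gv\in ZU\}$ is a $Z$--cut. The distance $d(v,gv)$ depends only on $Zg$ and is unbounded on $X$, so $X$ is not $Z$--finite. If $G_e=Z$, the same applies to its complement. Otherwise $U$ contains no fixed point of $Z$, so the complement contains $N$, which is not $Z$--finite.
\end{proof}

Call a $Z$--tree \emph{maximal} if its vertex stabilisers are elliptic in every $Z$--tree. The corner argument in the next proof goes back to Kropholler \cite{Kro}.

\begin{lem}\label{lem:visible}
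Let $Z$ be minimal among the separating members of $\calz$.
\begin{enumerate}
\item Every $Z$--tree can be refined to a maximal one.
\item Let $q$ be a non-trivial $Z$--cut. There are a maximal $Z$--tree $S$, a vertex $v\in S^Z$ and a function $\bar q$ on the vertices of $S$ such that $q(g)=\bar q(gv)$ outside a $Z$--finite set. Moreover $\bar q$ changes value across only finitely many edges, all in $S^Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a vertex stabiliser $G_v$ of a $Z$--tree $S$ is not elliptic in a $Z$--tree $S'$. Refine $S$ at $v$ using the minimal $G_v$--subtree of $S'$. A new edge has stabiliser $G_v\cap Z'$, with $Z'$ conjugate to $Z$. If $Z'$ does not fix $v$, it fixes another vertex of $S$, so $G_v\cap Z'=G_e\cap Z'$ for an edge $e$ at $v$. This proper subgroup of $Z'$ lies in $\calz$ and separates by Lemma \ref{lem:sep}, contradicting minimality. So the refinement is a $Z$--tree.

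After erasing vertices of valence $2$ in the trees, each such refinement increases the number of orbits of edges. This number is bounded. Indeed, collapsing to a reduced splitting and applying Theorem \ref{thm:fio} bounds both the first Betti number of $S/G$ and the number of its vertices whose group is not conjugate to $Z$. The other vertices have valence at least $3$. This proves the first assertion.

For the second, let $X,Y\subset G$ be $Z$--cuts and let $g\notin N$. We claim that $X$ and $gY$ are nested. After taking complements we may assume that $g\notin X$ and $g\m\notin Y$, so that $X\cap gZ=\emptyset=gY\cap Z$. Put $W=X\cap gY$ and $D=Z\cap gZg\m$.

A point of $W$ in the boundary of $X$ is at bounded distance from $Z$. As $Z$ misses $gY$, it is at bounded distance from the boundary of $gY$, hence from $gZ$. The symmetric statement also holds. So the boundary of $W$ lies in bounded neighbourhoods of both $Z$ and $gZ$, and is therefore $D$--finite. Thus $W$ is a $D$--cut, and it is trivial by minimality of $Z$.

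Since $W$ misses $Z$ and $[Z:D]=\infty$, the set $W$ is $D$--finite. If $k\in W$, then $kZ\subset W$, so $kZk\m$ is virtually contained in $D$. By (Z1) we get $k\in N$, and then $[Z:D]<\infty$, which is false. So $W=\emptyset$, proving the claim.

Now take the quotient of the Cayley graph by $Z$, and identify the vertices within each double coset $ZgZ$. This gives a connected $N$--graph, whose vertex sets with finite coboundary are exactly the subsets of $G$ which are $Z$--cuts. By \cite[Theorem II.2.20]{DD}, they are generated as a Boolean algebra by an $N$--invariant nested family.

Choose finitely many proper non-empty members which generate the level sets of $q$. By the claim, their $G$--translates are nested, and only finitely many translates separate two given points. So they are the half-trees of a $G$--tree, pulled back by an orbit map $g\mapsto gv$. The stabiliser of a chosen cut, up to complement, preserves its boundary. It thus contains $Z$ with finite index, and equals $Z$ by (Z1).

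This gives $q(g)=\bar q(gv)$ with $\bar q$ as required. Moving $v$ changes $\bar q(gv)$ only on a $Z$--finite set. So we may pass to the minimal subtree, which is non-trivial since $q$ is, refine it to a maximal $Z$--tree, and take $v\in S^Z$.
\end{proof}

For a $Z$--tree $S$, let $\Omega$ be the set of vertices $v\in S^Z$ with $G_v\neq Z$. Two edges of $S^Z$ in the same $G$--orbit are in the same $N$--orbit, so $S^Z/N$ is finite. The map $v\mapsto G_v$ identifies $\Omega$ with the set of maximal elliptic subgroups which properly contain $Z$. So all maximal $Z$--trees have the same $N$--set $\Omega$, and the automorphisms of $G$ which preserve $Z$ act on it.

\subsection{The sporadic case}

\begin{lem}\label{lem:sporadic}
Let $Z$ be minimal among the separating members of $\calz$, and suppose that the maximal $Z$--trees are sporadic.
\begin{enumerate}
\item The group $Z$ is maximal in $\calz$, and every $Z$--tree is sporadic.
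\item If the support of a $Z$--cut $q$ meets $N$ in a $Z$--finite set, then it is $Z$--finite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be maximal and let $Z\subset Z_1\in\calz$. Then $Z_1$ centralises a non-abelian free subgroup of $N$. This subgroup acts on $S^Z$ with trivial edge stabilisers and abelian vertex stabilisers, so it contains hyperbolic elements with distinct axes. The group $Z_1$ acts by translations on both axes, so it fixes them pointwise, and $Z_1=Z$.

Up to subdivision, $S^Z/N$ is an edge, a loop, or a loop at the end of an edge. Only the last has proper non-trivial collapses, and both are sporadic. With Lemma \ref{lem:visible}, this gives the first assertion.

The second is clear if $q$ is trivial. Otherwise take $S,v,\bar q$ from Lemma \ref{lem:visible}. Remove the edges across which $\bar q$ changes, and let $U$ be a component on which $\bar q\neq0$. The group $\bar N$ acts freely on the edges of $S^Z$, with finitely many orbits. So if $U\cap S^Z$ were infinite, infinitely many elements of $\bar N$ would send $v$ into $U$, contrary to the hypothesis.

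Hence $U\cap S^Z$ is finite, and its vertices have finite valence in $S^Z$. The groups $A_i$ are infinite, so these vertices are not in $\Omega$, and all edges of $S$ incident to them lie in $S^Z$. So $U$ is finite, with stabilisers equal to $Z$, and $\{g\mid gv\in U\}$ is $Z$--finite.
\end{proof}

\subsection{Mapping to automorphism groups}

\begin{proof}[Proof of Proposition \ref{prop:1a}]
By Lemma \ref{lem:sep}, $Z$ separates. Replace it by a minimal separating subgroup in $\calz$. By Lemmas \ref{lem:visible} and \ref{lem:sporadic}, there is now a non-sporadic maximal $Z$--tree $S$. Consider \eqref{eq:free}, where $A_i=N_{v_i}/Z$ with $v_i\in\Omega$.

If $k=0$, then $S=S^Z$, $G=N$ and $r\geq2$. The stabiliser of $Z$ in $\Out(G)$ maps to $\Out(\bbF_r)$, with image of finite index by (Z3).

Suppose $k\geq1$. It suffices to find a finitely generated non-abelian group $M<\A$, and a map from a finite index subgroup of $\Out(G)$ to $\Aut(M)$ whose image virtually contains $\Inn(M)$. Indeed, $M$ has finitely many maximal limit quotients, and every map from $M$ to a free group factors through one of them \cite{Sela,KM}. Their kernels are permuted by $\Aut(M)$. By (R3) one of these quotients is non-abelian, and we take it as $L$.

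The translates of $S^Z$ cover $S$, and two of them meet in at most one vertex, which lies in $G\Omega$. So the incidence graph between these translates and $G\Omega$ is a $G$--tree. It has $N$ as a vertex group, with incident edge groups $N_{v_1},\dots,N_{v_k}$. Hence an automorphism of $N$ which is conjugation by some $n_j\in N$ on each $N_{v_j}$ extends to $G$, and the extension sends $v_j\in\Omega$ to $n_jv_j$.

Fix $i$, and write $\bar N=A_i*M_i$ where $M_i$ is the product of the other factors. Then $N=N_{v_i}*_Z\tilde M_i$, with $\tilde M_i$ the preimage of $M_i$. The outer automorphisms having a representative which preserves $Z$ and fixes $v_i$ form a finite index subgroup $\calo$. The representative is unique up to conjugation by $N_{v_i}$, so killing $A_i$ gives a map $\calo\to\Aut(M_i)$. For $p\in Z^\perp\cap\tilde M_i$, extend the automorphism of $N$ which is the identity on $N_{v_i}$ and $\ad_p$ on $\tilde M_i$. Its image is $\ad_p$. So we are done if some $M_i$ is non-abelian.

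Otherwise every $A_i$ is non-trivial by (Z2), and $k+r\leq2$. If $(k,r)=(1,0)$, then $S$ would have a vertex of valence $1$. As $S$ is not sporadic, this leaves $\bar N=A_1*\grp t$ with $A_1$ non-abelian. By \cite[Lemma 1.28]{GS}, each element in a subgroup of index at most $2$ of $\calo$ has a unique representative on $\bar N$ which preserves $A_1$ and sends $t$ into $tA_1$. Restriction gives a map to $\Aut(A_1)$. For $p\in Z^\perp\cap N_{v_1}$, the automorphism which is $\ad_p$ on $N_{v_1}$ and the identity on $\tilde M_1$ maps to $\ad_p$. So we can take $M=A_1$.
\end{proof}

\section{Pairs of Dehn twists}\label{sec:pairs}

In this section and the next, we assume that \emph{all $Z$--trees are sporadic}, for all $Z\in\calz$. By Lemma \ref{lem:sporadic}, every separating member of $\calz$ is then minimal among separating members, so that lemma applies to it.

\subsection{Heights and crossings}

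For a Dehn twist $(T,z)$, let $A(z)$ be the centre of $C(z)$. A \emph{labelled twist} is a triple $(T,z,x)$ where $x\in A(z)$ is pure. Since $G_e\subset C(z)\subset C(x)$, we can give the edge $ge$ the \emph{label} $gxg\m$.

For a conjugate $\xi$ of $x$, the \emph{height} $h_\xi$ is the function on the vertices of $T$ which increases by $1$ along oriented edges labelled $\xi$ and is constant along other edges. It is defined up to an additive constant. Elliptic elements of $C(\xi)$ preserve it. For any vertices $v,w$,
\begin{equation}\label{eq:fin}
\{g\mid h_\xi(gv)\neq h_\xi(gw)\}\ \text{ is $C(\xi)$--finite},
\end{equation}
because $g\m\xi g$ must label an edge of $[v,w]$.

Let $(T',z',y)$ be a second labelled twist, with heights $h'_\eta$. For the rest of this section, $\xi$ and $\eta$ are non-commuting conjugates of $x$ and $y$, and $Z=C(\xi,\eta)$. By Lemma \ref{lem:parab}, $Z\in\calz$. By \eqref{eq:fin}, $h'_\eta(\xi^nv')$ is eventually constant as $n\to+\infty$ and as $n\to-\infty$, and the two limits do not depend on $v'\in T'$.

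\begin{dfn}
We say that $\eta$ \emph{crosses} $\xi$ if these limits differ. Otherwise we denote their common value by $h'_\eta(\xi^\infty)$. The same definitions apply with the two twists exchanged.
\end{dfn}

Our aim is the following. Its first part says that there is no analogue of a SIL.

\begin{prop}\label{prop:pairs}
Let $v\in T$ and $v'\in T'$ be vertices.
\begin{enumerate}
\item If neither of $\xi,\eta$ crosses the other, then the function
$$q_{\xi,\eta}(g)=\big(h_\xi(gv)-h_\xi(\eta^\infty)\big)\big(h'_\eta(gv')-h'_\eta(\xi^\infty)\big)$$
has $Z$--finite support.
\item If $\eta$ crosses $\xi$ but $\xi$ does not cross $\eta$, then $g\mapsto h_\xi(gv)-h_\xi(\eta^\infty)$ is left $C(\xi)$--invariant and has $C(\xi)$--finite support.
\item If $\xi$ and $\eta$ cross each other, then $Z$ does not separate.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The group $Z$ is elliptic in $T$ and in $T'$.
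\item If $\eta$ crosses $\xi$, then $\xi$ is hyperbolic in $T'$, the group $Z$ is normal in $C(\xi)$ with infinite cyclic quotient, and $C(\xi)$ is elliptic in $T$.
\item Fix $\xi$ and $v'$. Among the $\eta$ which neither commute with $\xi$ nor cross it, only finitely many satisfy $h'_\eta(v')\neq h'_\eta(\xi^\infty)$. Consequently, if $\eta$ does not cross $\xi$, then $g\mapsto h'_\eta(gv')-h'_\eta(\xi^\infty)$ has $Z$--finite support on every $C(\xi)$--finite set.
\end{enumerate}
\end{lem}

\begin{proof}
If an element of $Z$ were hyperbolic in $T$, then $\grp{\xi,\eta}$ would act on its axis by translations. The commutator subgroup would fix an edge, and so centralise its label. By Lemma \ref{lem:parab}, this conjugate of $\xi$ would lie in $\xi^\perp$, which is impossible. As $Z$ is finitely generated, it is elliptic. The same argument applies to $T'$.

If $h'_\eta(\xi^nv')$ is not constant in $n$, then $\eta$ is conjugate under $\grp\xi$ to a label of $[v',\xi v']$. So such $\eta$ form finitely many $\grp\xi$--orbits. Replacing $\eta$ by $\xi^{-n}\eta\xi^n$ amounts to replacing $v'$ by $\xi^nv'$, so a non-crossing orbit has only finitely many members with $h'_\eta(v')\neq h'_\eta(\xi^\infty)$. For $u\in C(\xi)$, the conjugates $u\m\eta u$ correspond to the cosets $Zu$. This proves the third assertion.

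Suppose that $\eta$ crosses $\xi$. Then $\xi$ is hyperbolic in $T'$, as otherwise we could choose $v'$ fixed by $\xi$. The group $C(\xi)$ permutes the finitely many crossing orbits, so it contains $Z\times\grp\xi$ with finite index. By (Z1), $Z=G\cap\xi^\perp$, which is normal in $C(\xi)$ with infinite cyclic quotient.

Finally, let $e$ have label $\xi$. Then $C(z_e)\subset C(\xi)$ does not contain $\eta$, so $z_e\notin Z$. Thus $Z\grp{z_e}$ has finite index in $C(\xi)$, and it is elliptic in $T$.
\end{proof}

\subsection{Heights when $Z$ separates}

Suppose that $Z$ separates. Then $\bar N$ is $A_1*A_2$ or $A_1*\bbZ$, with the $A_i$ abelian. Let $Y$ be the Bass--Serre tree of this amalgam or HNN extension. It is the only reduced tree in its deformation space (\cite{Lev}, see \cite[\S1.4]{GS}). So it is invariant under all automorphisms of $G$ which preserve $Z$.

\begin{lem}\label{lem:heights}
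There is a vertex $v\in T$, fixed by $Z$, with the following property. If $\xi$ is hyperbolic in $Y$, then $h_\xi(gv)$ is constant for $g\in N\setminus C(\xi)$. If $\xi$ fixes a vertex $p_\xi\in Y$, then $h_\xi(gv)=h_\xi(g'v)$ for all $g,g'\in N$ with $p_\xi\notin[gp_\xi,g'p_\xi]$.
\end{lem}

\begin{proof}
If no edge of $T^Z$ has label $\xi$, then $h_\xi$ is constant on $T^Z$ and there is nothing to prove. So we may assume that $e\subset T^Z$ has label $\xi$ and that $z=z_e$. Let $v$ be an endpoint of $e$ fixed by $z$. As in the previous proof, $z\notin Z$.

For every edge $f\subset T^Z$, the element $z_f$ centralises $Z$. If two such elements commute in $\bar N$, then they commute in $G$ by (R3), so they are equal by (R2). In particular they are all non-trivial in $\bar N$. Commutation is transitive on $\bar N\setminus\{1\}$, so $f$ has label $\xi$ exactly when $z_f=z$.

The twist $\tau$ fixes $Z$ and $z$, so it induces an isometry of $Y$ which commutes with $z$. We can therefore choose $a\geq1$ and $b\in\bbZ$ such that the isometry induced by $\sigma=\ad_z^{-b}\tau^a$ fixes a vertex $p$. If $\xi$, and hence $z$, is elliptic in $Y$, we take $a=1$, $b=0$ and $p=p_\xi$. For $g\in N$, formula \eqref{eq:twist} gives
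$$\sigma^n(g)=z^{-bn}\,z_{e_1}^{an\varepsilon_1}\cdots z_{e_m}^{an\varepsilon_m}\,(gzg\m)^{bn}\,g,$$
where all $e_i$ lie in $T^Z$. Merging neighbouring powers of the same $z_f$ and deleting trivial ones, we get $\sigma^n(g)=u_1^n\cdots u_s^ng$. Here each $u_j$ is a non-zero power of some $z_f$, and consecutive $u_j$ do not commute in $\bar N$.

The distance $d(p,\sigma^n(g)p)$ equals $d(p,gp)$ for all $n$. On the other hand, $Y$ has trivial edge stabilisers, and consecutive $u_j$ fix no common vertex or end. So, by ping-pong, this distance is unbounded if some $u_j$ is hyperbolic. Hence each $u_j$ fixes a vertex $p_j$, and for large $n$ the distance is
$$d(p,p_1)+d(p_1,p_2)+\dots+d(p_s,gp).$$
It follows that every $p_j$ lies on $[p,gp]$.

If $z$ is hyperbolic, its total exponent in the product must therefore vanish. For $g\notin C(\xi)$ this says that $a(h_\xi(gv)-h_\xi(v))=b$. If $z$ is elliptic, then $h_\xi(g'v)-h_\xi(gv)$ is the total exponent of $g\m zg$ in the product for $\sigma(g\m g')$. It vanishes unless $g\m p\in[p,g\m g'p]$.
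\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Suppose first that $Z$ separates and that $\eta$ crosses $\xi$. We apply Lemma \ref{lem:heights} to $h'_\eta$. If $\eta$ is hyperbolic in $Y$, or if both $\xi$ and $\eta$ are elliptic, it shows that $h'_\eta(\xi^nv')$ is the same for all $n\neq0$. So $\eta$ is elliptic and $\xi$ is hyperbolic in $Y$. This proves the third assertion.

By \eqref{eq:fin} and Lemma \ref{lem:basic}(3), the other assertions do not depend on $v$ and $v'$. We take both fixed by $Z$, and as in Lemma \ref{lem:heights} if $Z$ separates. Put $a(g)=h_\xi(gv)-h_\xi(\eta^\infty)$.

For the first assertion, put $b(g)=h'_\eta(gv')-h'_\eta(\xi^\infty)$. Both $a$ and $b$ are $Z$--invariant on both sides. By \eqref{eq:fin} and Lemma \ref{lem:basic}(3), each has $Z$--finite support on the boundary of the other. So $q=ab$ is a $Z$--cut. It vanishes at $\eta^n$ for large $n$, so we are done if $Z$ does not separate.

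If $Z$ separates, Lemma \ref{lem:sporadic} lets us restrict attention to $N$. If $\xi$ is hyperbolic in $Y$, then $a$ vanishes on $N\setminus C(\xi)$, while $b$ has $Z$--finite support on $C(\xi)$. The case where $\eta$ is hyperbolic is symmetric. Otherwise $\xi$ and $\eta$ fix distinct vertices $p_\xi$ and $p_\eta$. If $g\in N$ and $q(g)\neq0$, then Lemma \ref{lem:heights} gives $p_\xi\in[gp_\xi,p_\eta]$ and $p_\eta\in[gp_\eta,p_\xi]$. So $g$ fixes $[p_\xi,p_\eta]$, and $g\in Z$.

For the second assertion, $a$ is $C(\xi)$--invariant by Lemma \ref{lem:basic}(2). This time put $b(g)=h'_\eta(\xi gv')-h'_\eta(gv')$. Since $Z\times\grp\xi$ has finite index in $C(\xi)$, the function $b$ has $Z$--finite support on the boundary of $a$. If $g$ is in the boundary of $b$, then $g$ or $\xi g$ lies in a fixed $C(\eta)$--finite set, on which $a$ has $Z$--finite support. So $q=ab$ is again a $Z$--cut, vanishing at $\eta^n$ for large $n$.

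If $Z$ separates, we saw that $\xi$ is hyperbolic in $Y$, so $a$ vanishes on $N\setminus C(\xi)$. As before, $q$ has $Z$--finite support in either case. Finally
$$\sum_{n\in\bbZ}q(\xi^ng)=\kappa\,a(g),$$
where $\kappa\neq0$ is the difference between the two limits of $h'_\eta(\xi^nv')$. So $a$ has $C(\xi)$--finite support.
\end{proof}

\section{Surface vertices}\label{sec:surf}

We continue to assume that all $Z$--trees are sporadic. Say that $G$ has a \emph{mutual crossing} if there are two labelled twists with labels $\xi,\eta$ which cross each other. The following implies (1b).

\begin{prop}\label{prop:surf}
The group $G$ has a mutual crossing if and only if it has a surface vertex. In that case the conclusion of $\mathrm{(1b)}$ holds.
\end{prop}

We use the version of the JSJ theory of Fujiwara--Papasoglu \cite{FP} given by Guirardel and Levitt. Let $\cala$ be a family of subgroups of $G$, closed under conjugation and under taking subgroups. An \emph{$(\cala,Z)$--tree} has edge stabilisers in $\cala$ and has $Z$ elliptic. A subgroup is \emph{slender in trees} if it preserves a point or a line in each such tree.

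\begin{thm}[{\cite[\S2 and \S6.8]{GL}}]\label{thm:jsj}
Let $G$ be finitely presented and $Z$ finitely generated. Suppose that all groups in $\cala$ are slender in trees, and that $\cala$ contains every subgroup of $G$ which has a normal subgroup in $\cala$ with finite or virtually cyclic quotient.

Then there is a JSJ tree over $\cala$ relative to $Z$. Each flexible vertex group which is not slender in trees is an extension $1\to F\to V\to\pi_1\Sigma\to1$, where $F\in\cala$ and $\Sigma$ is a compact hyperbolic $2$--orbifold. Incident edge groups, and intersections of $V$ with conjugates of $Z$, have finite or peripheral image in $\pi_1\Sigma$.
\end{thm}

The hypothesis on $\cala$ ensures the stability condition (SC) of \cite{GL}, with fibres in $\cala$.

\begin{proof}[Proof of Proposition \ref{prop:surf}]
Given a surface vertex, the two geodesics define one-edge splittings $T,T'$ of $G$. Take $z,z'\in V\cap Z^\perp$ representing powers of these geodesics, with intersecting axes in $\mathbb H^2$. They define Dehn twists $(T,z)$ and $(T',z')$. The group $C(z)$ translates the axis of $z$ in $T'$, with kernel $Z$. So $C(z)\cap Z^\perp$ is cyclic, and $z$ is pure by (R4). Likewise $z'$ is pure. The axis of $z$ in $T'$ has exactly one edge labelled $z'$, and symmetrically. So $z$ and $z'$ cross each other.

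Conversely, let $\xi,\eta$ cross each other and let $Z=C(\xi,\eta)$. By Proposition \ref{prop:pairs} and Lemma \ref{lem:sep},
\begin{equation}\label{eq:nosplit}
\text{$G$ does not split over a subgroup of $Z$ relative to $Z$.}
\end{equation}
Let $\cala$ consist of the subgroups having a finite subnormal series whose first term lies in a conjugate of $Z$ and whose quotients are finite or virtually cyclic. By induction on the length of the series, these groups are slender in trees. So Theorem \ref{thm:jsj} gives a JSJ tree $J$. By Lemma \ref{lem:basic}, $T$ and $T'$ are $(\cala,Z)$--trees.

\medskip\noindent\emph{Step 1: $\xi$ and $\eta$ fix a common vertex of $J$.}
Suppose that $\xi$ is hyperbolic in $J$. Then any subgroup of $C(\xi)$ which is elliptic in $J$ lies in $Z$. Since $J$ is universally elliptic, it has a minimal refinement $\hat J$, relative to $Z$, with an equivariant map to $T$. Some edge of $\hat J$ has non-degenerate image. Its stabiliser is conjugate into $C(\xi)$ and is elliptic in $J$, contradicting \eqref{eq:nosplit}.

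So $C(\xi)$ fixes a vertex of $J$, with stabiliser $V$ say, and similarly $C(\eta)$ fixes a vertex. Refine $J$ using the minimal $V$--subtree $T'_V$ of $T'$. The axis of $\xi$ in $T'_V$ contains an edge $f$ labelled $\eta$. By \eqref{eq:nosplit}, $V\cap G_f$ contains an element of $C(\eta)\setminus Z$. This element is hyperbolic in $T$, so it fixes no edge of $J$. Hence $C(\eta)\subset V$.

\medskip\noindent\emph{Step 2: $V/Z$ is a surface group.}
The free group $\grp{\xi,\eta}$ preserves no line in $T'$, since the kernel of its action on that line would fix $f$ and centralise $\eta$. The same holds in $T$. So $V$ is flexible and not slender in trees, and Theorem \ref{thm:jsj} provides $F$ and $\Sigma$.

Any normal subgroup of $V$ lying in $\cala$ must be elliptic in $T$ and $T'$. It then fixes the minimal $V$--subtrees pointwise, so it centralises $\xi$ and $\eta$. In particular $F\subset Z$. The image of $Z$ in $\pi_1\Sigma$ centralises a non-abelian free group, so it is trivial. Thus $F=Z$ is the largest normal subgroup of $V$ in $\cala$. As $V/Z\subset\bar N$ is torsion-free, $\Sigma$ is a surface.

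Each boundary subgroup of $\pi_1\Sigma$ meets the image of an incident edge group non-trivially. Otherwise an essential arc with both ends on that boundary component would split $G$ over $Z$. Hence the preimages in $V$ of boundary subgroups are universally elliptic.

\medskip\noindent\emph{Step 3: $V$ is a surface vertex group.}
The group $\pi_1\Sigma$ acts on $T'_V$ with boundary subgroups elliptic. An edge stabiliser in $V$ has a normal subgroup, conjugate into $Z$, with cyclic quotient. So its image in $\pi_1\Sigma$ is solvable, hence cyclic. Therefore $T'_V$ is, up to subdivision, dual to a family of disjoint simple closed geodesics \cite[\S5.1]{GL}.

The edges of $T'_V$ labelled $\eta$ all lie in the segment dual to the axis of $\eta$ in $\mathbb H^2$. As $\eta$ crosses $\xi$, the height $h'_\eta$ takes different values at the two ends of this segment. If the geodesic were one-sided, these ends would be exchanged by an element commuting with $\eta$ modulo $Z$, hence by (R2) lying in $C(\eta)$. But $C(\eta)$ preserves $h'_\eta$, by Lemma \ref{lem:basic}(2).

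So $\eta$, and likewise $\xi$, is a power of a two-sided simple closed geodesic, and these geodesics intersect. Thus we have a surface vertex. The twists about the two geodesics have no commuting powers \cite{Stu}, so $\MCG(\Sigma)$ is not virtually abelian.

\medskip\noindent\emph{Step 4: the map to $\MCG(\Sigma)$.}
Automorphisms preserving the conjugacy class of $Z$ preserve the JSJ deformation space. So they permute the finitely many conjugacy classes of flexible vertex groups. As $V$ is its own normaliser, a finite index subgroup of $\Out(G)$ maps to $\Out(V)$, and then to $\Out(\pi_1\Sigma)$ by Step 2.

Every non-peripheral closed geodesic crosses a simple closed geodesic, whose dual splitting extends to an $(\cala,Z)$--tree. So the boundary subgroups are characterised by universal ellipticity, and the image lies in $\MCG(\Sigma)$.

Finally, choose a base point on each boundary component, or a single base point if $\Sigma$ is closed. Extend the map from $\pi_1\Sigma$ onto the finite group $\pi_1\Sigma/(V\cap Z^\perp)$ to the fundamental groupoid on these points. The homeomorphisms which fix the boundary and the base points, and preserve this extension, represent a finite index subgroup of $\MCG(\Sigma)$. By (Z3), they lift to automorphisms of $V$ which are inner on incident edge groups. So they extend to $G$.
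\end{proof}

\section{A short exact sequence when $(*)$ fails}\label{sec:ses}

We now prove assertions (1c) and (2) of Theorem \ref{thm:alt}.

\subsection{Blocks of dimension two}

\begin{prop}\label{prop:two}
If $G$ has a poison subgroup, it has a block of dimension $2$. If $G$ has a block of dimension $2$, then $\Out(G)$ is large.
\end{prop}

\begin{proof}
A subgroup of $\GL_2(\bbZ)$ containing two non-commuting transvections is large, and is irreducible on $\bbQ^2$.

Let $A$ be a poison subgroup. Its normaliser is $C(A)$ by (R2), so a finite index subgroup of $\Out(G)$ acts on $\bar A=A/(A\cap L_A)\simeq\bbZ^2$. Let $\chi:C(A)\to\bbZ$ be an epimorphism killing $L_A$. We can refine the vertex carrying $C(A)$ by the HNN extension over $\ker\chi$. So each non-trivial $a\in A\cap\ker\chi$ defines a Dehn twist, acting on $C(A)$ by $u\mapsto a^{\chi(u)}u$. These twists give two non-commuting transvections of $\bar A$, so $\Out(G)$ is large.

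The map $C(A)\to C(A)/L_A$ extends to $G$, so $\bar A\otimes\bbQ$ is the quotient of the spans of $A$ and $A\cap L_A$ in $H_1(G;\bbQ)$. These spans are invariant under a power of each twist, hence under the twist itself, since it acts unipotently. So $\bar A\otimes\bbQ$ is a block.

If there is no poison subgroup, then $\cald$ has finite index. Its action on a block of dimension $2$ is irreducible and generated by transvections, so the image is large.
\end{proof}

For the rest of this section, $(*)$ fails. By Propositions \ref{prop:surf} and \ref{prop:two} and Theorem \ref{thm:fio}, there is no mutual crossing, and $\cald$ has finite index and is generated by finitely many twists.

\subsection{Logarithms of Dehn twists}

Let $I$ be the augmentation ideal of $\bbQ G$, let $R_k=\bbQ G/I^k$, and let $R=\varprojlim R_k$. We use logarithms of twists acting on $R$, as Kawazumi and Kuno did for surfaces \cite{KK}. For a labelled twist $(T,z,x)$, fix a vertex $v$ and normalise the heights by $h_\xi(v)=0$. Then
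$$c(g)=\sum_\xi h_\xi(gv)\log\xi$$
is a cocycle for the conjugation action of $G$ on $R$. So $\delta_{T,x}(g)=c(g)g$ defines a continuous derivation of $R$. Changing $v$ changes it by an inner derivation.

The same formula, written as a sum over the edges of $[v,gv]$, defines $\delta_{T,x}$ for every $x\in A(z)$, and it is additive in $x$. By \eqref{eq:twist}, the action of $\tau^n$ on $R_k$ is polynomial in $n$. So $\tau$ is unipotent on $R_k$, with logarithm $\delta_{T,z}$.

Let $\mathfrak g$ be the span, modulo inner derivations, of the $\delta_{T,x}$ where $(T,z)$ is one of the chosen generators of $\cald$ and $x\in A(z)$. It is finite dimensional, and by (R4) it is spanned by those $\delta_{T,x}$ with $x$ pure.

Consider two labelled twists $(T,z,x)$ and $(T',z',y)$. If $\xi$ and $\eta$ commute, the integer $m_\eta(\xi)=h'_\eta(\xi v')-h'_\eta(v')$ does not depend on $v'$.

\begin{lem}\label{lem:lin}
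If some $\eta$ crosses some $\xi$, then $\delta_{T,x}$ is inner. If $\eta$ commutes with $x$ and $m_\eta(x)\neq0$, then $\eta\in A(z)$.
\end{lem}

\begin{proof}
In the first case Proposition \ref{prop:pairs}(2) applies. It allows us to normalise the heights equivariantly so that only finitely many $h_\xi(v)$ are non-zero. With this normalisation, put $\beta=\sum h_\xi(v)\log\xi$. Then $c(g)=g\beta g\m-\beta$.

For the second assertion, $C(x)$ permutes the finitely many $\eta$ with $m_\eta(x)\neq0$. It centralises them, since centralisers are closed under roots. We conclude using $z\in C(z)\subset C(x)$.
\end{proof}

\begin{lem}\label{lem:lie}
The space $\mathfrak g$ is a Lie algebra.
\end{lem}

\begin{proof}
Let $\delta=\delta_{T,x}$ and $\delta'=\delta_{T',y}$ with $x,y$ pure, and let $c,c'$ be their cocycles. By Lemma \ref{lem:lin}, we may assume that there are no crossings in either direction. Put
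$$b'(\xi)=\sum_{[\xi,\eta]\neq1}h'_\eta(\xi^\infty)\log\eta,\qquad n'(\xi)=\sum_{[\xi,\eta]=1}m_\eta(\xi)\log\eta .$$
The first sum is finite by Lemma \ref{lem:basic}(3). We have $c'(\xi)=b'(\xi)-\xi b'(\xi)\xi\m+n'(\xi)$, and $n'(\xi)$ commutes with $\xi$. Hence
$$\delta'(\log\xi)=[b'(\xi),\log\xi]+n'(\xi).$$
Define $b(\eta)$ and $n(\eta)$ symmetrically. Then
\begin{align*}
[\delta',\delta](g)\,g\m&=\delta'(c(g))-\delta(c'(g))+[c(g),c'(g)]\\
&=\sum_\xi h_\xi(gv)\,n'(\xi)-\sum_\eta h'_\eta(gv')\,n(\eta)+\sum_{[\xi,\eta]\neq1}\lambda_{\xi,\eta}(g)\,[\log\xi,\log\eta],
\end{align*}
where
\begin{align*}
\lambda_{\xi,\eta}(g)&=h_\xi(gv)h'_\eta(gv')-h_\xi(gv)h'_\eta(\xi^\infty)-h_\xi(\eta^\infty)h'_\eta(gv')\\
&=q_{\xi,\eta}(g)-q_{\xi,\eta}(1).
\end{align*}
The first sum is the cocycle of $\sum m_\eta(x)\delta_{T,\eta}$, which lies in $\mathfrak g$ by Lemma \ref{lem:lin}. The second is similar.

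It remains to see that the third is a coboundary. For each generator $s$ of $G$, only finitely many $\lambda_{\xi,\eta}(s)$ are non-zero. Since $q_{g\xi g\m,g\eta g\m}(gk)=q_{\xi,\eta}(k)$, only finitely many $G$--orbits of pairs have $q_{\xi,\eta}$ non-constant. By Proposition \ref{prop:pairs}(1), each $q_{\xi,\eta}$ is supported on finitely many cosets of the stabiliser $C(\xi,\eta)$ of the pair. In particular the constant ones vanish. So
$$\beta=\sum q_{\xi,\eta}(1)[\log\xi,\log\eta]$$
is a finite sum, and the third sum above equals $g\beta g\m-\beta$.
\end{proof}

The next lemma uses Magnus's classical argument with square-free monomials.

\begin{lem}\label{lem:kernel}
The group $K<\Out(G)$ of classes acting on every $R_k$ by an inner automorphism is finite.
\end{lem}

\begin{proof}
Send each vertex $w$ of the graph defining $\A$ to $1+X_w$, in the algebra of power series in variables which commute when the vertices are adjacent. Consider monomials up to the equivalence generated by $mm'\sim m'm$. The sum of the coefficients over a class is invariant under conjugation. So for $[\varphi]\in K$ and $g\in G$, these sums agree for $g$ and $\varphi(g)$.

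Call a class \emph{square-free} if none of its monomials has a factor $X_w^2$. Let $w_1^{a_1}\cdots w_l^{a_l}$ be an $\A$--conjugate of $g$ with the fewest syllables. The class of $X_{w_1}\cdots X_{w_l}$ is square-free and has coefficient $a_1\cdots a_l$. No other square-free class of degree at least $l$ occurs in the expansion. So $l$ and $a_1\cdots a_l$ are the same for $\varphi(g)$. The translation length of $\varphi(g)$ is thus bounded independently of $[\varphi]\in K$.

If $K$ were infinite, we could apply the Bestvina--Paulin construction to the cocompact action of $G$ on a convex subcomplex of the universal cover of the Salvetti complex, as in \cite{F23}. The limit is an action without fixed point on a complete CAT(0) space, so it has unbounded orbits. This space has an equivariant bi-Lipschitz embedding in a finite product of $\mathbb R$--trees. So some $g$ is hyperbolic in one of the trees, which contradicts the bound above.
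\end{proof}

Let $U_1,\dots,U_l$ be the blocks, and let $P_0$ be the kernel of $\cald\to\prod\GL(U_i)$.

\begin{lem}\label{lem:nil}
The group $P_0/(P_0\cap K)$ is finitely generated and nilpotent.
\end{lem}

\begin{proof}
The automorphisms of the augmented algebra $R_k$, modulo inner ones, form a linear algebraic group over $\bbQ$. Let $\mathbf H_k$ be the Zariski closure of the image of $\cald$. It is generated by the one-parameter unipotent groups through the generating twists, so its Lie algebra is generated by their logarithms. By Lemma \ref{lem:lie}, $\dim\mathbf H_k\leq\dim\mathfrak g$.

For $k\geq2$ the epimorphism $\mathbf H_{k+1}\to\mathbf H_k$ has unipotent kernel. For large $k$ this kernel has dimension $0$, so it is trivial. For such $k$, the kernel of $\cald\to\mathbf H_k$ is $\cald\cap K$.

The preimage of $P_0$ in $\Aut(G)$ acts unipotently on $I/I^2$, hence on $R_k$, and it preserves the lattice spanned by $G$. So its image in $\GL(R_k)$ is finitely generated and nilpotent. This image maps onto $P_0/(P_0\cap K)$.
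\end{proof}

\subsection{The action on homology}

Each block $U_i$ contains a $\cald$--invariant lattice, so $\cald$ maps to $\prod\SL_{n_i}(\bbZ)$.

\begin{lem}\label{lem:arith}
The image of $\cald$ in $\prod\SL_{n_i}(\bbZ)$ has finite index.
\end{lem}

\begin{proof}
A transvection acts non-trivially on at most one composition factor. So the image is the product of its projections, and we may consider a single block $U=W/W'$ of dimension $n\geq3$. Let $(T,z)$ be a twist acting non-trivially on $U$. Then $[z]\in W\setminus W'$, and $\chi_T$ induces a non-zero form on $U$.

We claim that the span $B$ of $A(z)$ in $H_1(G;\bbQ)$ is $\cald$--invariant. Let $x\in A(z)$ be pure, and let $(T',z')$ be a twist with $\chi_{T'}(x)\neq0$. We must show that $[z']\in B$. The derivation $\delta_{T,x}$ induces the non-zero map $u\mapsto\chi_T(u)[x]$ on $I/I^2$, so it is not inner.

Let $y\in A(z')$ be pure. By Lemma \ref{lem:lin}, no conjugate $\eta$ of $y$ crosses $x$. So in the sum
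$$\chi_{T'}(x)=\sum_\eta\big(h'_\eta(xv')-h'_\eta(v')\big),$$
each $\grp x$--orbit of labels not commuting with $x$ contributes $0$. Thus $m_\eta(x)\neq0$ for some $\eta$, and $[y]=[\eta]\in B$ by Lemma \ref{lem:lin}. The claim follows from (R4).

By irreducibility, $B\cap W$ maps onto $U$. In particular $\chi_T$ is non-zero on $A(z)$. So $A(z)$ translates a line in $T$, and $A(z)\cap\ker\chi_T$ fixes this line pointwise. Let $ge$ be an edge of the line. It is fixed by $z$, so $z$ commutes with $gzg\m$, and $g\in C(z)$ by (R2). Therefore every $a\in A(z)\cap\ker\chi_T$ fixes $e$, and $(T,a)$ is a Dehn twist if $a\neq 1$.

The image of $\cald$ thus contains $u\mapsto u+\chi_T(u)\bar a$ for all $\bar a$ in a lattice of the hyperplane $\ker\chi_T\subset U$. By irreducibility, the forms $\chi_T$ span $U^*$. Choose a basis of $U^*$ among them. In the dual basis, the image contains a non-trivial power of every elementary matrix. As $n\geq3$, these generate a finite index subgroup of $\SL_n(\bbZ)$ \cite{Tits}.
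\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Assertions (1a), (1b) and (1c) are Propositions \ref{prop:1a}, \ref{prop:surf} and \ref{prop:two}. Since $\Out(G)$ is residually finite \cite{AMS}, Lemma \ref{lem:kernel} gives a finite index subgroup $\calo<\cald$ which meets $K$ trivially. Assertion (2) follows from Lemmas \ref{lem:nil} and \ref{lem:arith}, with $P=P_0\cap\calo$.
\end{proof}

\section{Virtually special groups}\label{sec:virt}

Passing to a finite extension of a special group can produce arithmetic groups without unipotent elements. These separate bounded generation from the other properties.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $\zeta$ be a primitive seventh root of unity, and let $D$ be the quaternion algebra $(-1,-1)$ over $\bbQ(\zeta)$. It is a division algebra, because the primes above $2$ have odd local degree $3$. Let $H=\grp{i,j,\zeta}\simeq Q_8\times\bbZ/7$, and let $\Lambda\simeq\bbZ^{24}$ be the order of $D$ spanned by $H$. Put $G=\Lambda\rtimes H$, with $H$ acting by left multiplication. This group is virtually abelian, hence virtually special.

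The subgroup $\Lambda$ is characteristic and $H^1(H;\Lambda)$ is finite. The centraliser of $H$ in $\GL(\Lambda)$ is $\Lambda^\times$, acting on the right. So $\Lambda^\times$ maps to $\Out(G)$ with finite kernel and finite index image. Moreover $\Lambda^\times$ is commensurable with $\bbZ^2\times\Lambda^1$, where $\Lambda^1$ is the group of units of reduced norm $1$. It therefore suffices to prove the three assertions for $\Lambda^1$.

This group is an irreducible cocompact lattice in $\SL_2(\mathbb C)^3$. By the normal subgroup theorem \cite{Mar}, it is not SQ-universal. By \cite{BM}, every homogeneous quasimorphism on one of its finite index subgroups is a homomorphism. Finally, all its elements are semisimple, since $D$ is a division algebra. A linear group in characteristic $0$ which is boundedly generated by semisimple elements is virtually solvable \cite{CRRZ}. So $\Lambda^1$ is not boundedly generated.
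\end{proof}

\end{document}
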